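\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{{\alpha}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oF}{\overline{F}}
\numberwithin{equation}{section}

\begin{document}

\title{An intertwining relation for Whittaker vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco, Kedem and Turmunkh expressed the Whittaker vector of a Verma
module as a weighted sum over lattice paths. We deduce their formula from one
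intertwining relation, which is a direct consequence of
$[e_i,f_j]=\delta_{i,j}h_i$. The proof needs no cancellation between paths, no
Casimir operator and no prior existence theorem. The same short lemma covers
simple Lie algebras, affine Lie algebras and $U_q(\mathfrak{sl}_{r+1})$.
\end{abstract}

\maketitle

\section{Introduction}

A Whittaker vector is a common eigenvector of the raising operators $e_i$ of a
Lie algebra. Matrix elements between such vectors solve the quantum Toda
equations \cite{Kostant}, and this remains true for affine and quantum algebras
\cite{Etingof,Sev}. In a Verma module the Whittaker vector is an infinite
series. Di Francesco, Kedem and Turmunkh \cite{DKT} showed that it has simple
coefficients when it is expanded over all words in the lowering operators:
\begin{equation}\label{intro}
|w\rangle=\sum_{N\geq 0}\ \sum_{i_1,\dots,i_N}\
\prod_{k=1}^N\frac{d_{i_k}\mu_{i_k}}{v(\al_{i_1}+\cdots+\al_{i_k})}\
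f_{i_N}\cdots f_{i_1}|\lambda\rangle .
\end{equation}
Here $v(\beta)=(\lambda+\rho|\beta)-\frac12(\beta|\beta)$, and $\mu_i$ is the
eigenvalue of $e_i$. This is their main result, Theorem 3.7 of \cite{DKT} for
simple Lie algebras and Theorem 4.3 for affine ones. Theorem 6.12 there is an
analogue for $U_q(\mathfrak{sl}_{r+1})$. See also the survey \cite{DF}.

We know of two earlier routes to \eqref{intro}. The proof in \cite{DKT} expands
the action of $e_i$ on every word. This turns the eigenvalue equations into a
linear system, which relates each path to all paths obtained from it by
inserting a step. The system is then verified by a telescoping sum. The quantum
case requires a second system and a second cancellation argument.

The other route begins by proving that a Whittaker vector exists, using the
nondegeneracy of the Shapovalov form (see \cite[\S 5.1]{MWY} for a recent
account). One then applies the Casimir operator, built from dual bases of all
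the root spaces \cite[Ch.~2]{Kac}. Since the non-simple positive root vectors
kill the Whittaker vector, this gives a recursion whose solution is
\eqref{intro}. This line of thought goes back to Kostant \cite{Kostant} and to
Goodman and Wallach \cite{GW}, whom \cite{DKT} credit with a similar idea for
simple Lie algebras. Casimir recursions for quantum groups appear in
\cite{FFJMM}.

Our argument is the following. Let $D$ and $D_i$ multiply vectors of weight
$\lambda-\beta$ by $v(\beta)$ and $v(\beta+\al_i)$ respectively, and let
$F=\sum_j d_j\mu_jf_j$. By its form, the series \eqref{intro} is killed by
$D-F$. The Chevalley relations give
\begin{equation}\label{key}
(e_i-\mu_i)(D-F)=(D_i-F)(e_i-\mu_i).
\end{equation}
The operator $D_i-F$ is triangular, and its diagonal entries are among the
denominators of \eqref{intro}. It is therefore injective, and
$(e_i-\mu_i)|w\rangle=0$.

The weight $v$, its difference equation and their $q$-analogues are taken from
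\cite{DKT}, and we reprove what we use. The equation $(D-F)|w\rangle=0$ is the
Casimir recursion just mentioned. Our contribution is the relation \eqref{key},
which shows directly that this recursion implies the Whittaker conditions. The
general plan of defining vectors by a recursion, and then finding the action of
the raising operators from that recursion, is familiar from Virasoro singular
vectors \cite{BDIZ,Mil}.

Section 2 fixes the notation. The proof of \eqref{intro} is in Section 3.2. As
a complement, Section 3.3 interprets the formula for irreducible modules in
which a denominator vanishes. Section 4 treats the quantum algebra, and Section
5 contains closing comments.

\section{Notations and Definitions}

\subsection{Roots and weights}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple or affine Lie algebra or, more
generally, any symmetrizable Kac--Moody algebra. Its simple roots are $\al_i$
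and its Chevalley generators are $e_i,f_i,h_i$, with $i$ in a finite set $I$.
In particular
\begin{equation}\label{chev}
[e_i,f_j]=\delta_{i,j}h_i .
\end{equation}
Let $(\cdot|\cdot)$ be the invariant symmetric form on $\h^*$, and set
$d_i=\frac12(\al_i|\al_i)$. Then $d_ih_i$ acts on a vector of weight $\nu$ by
$(\nu|\al_i)$. Choose $\rho\in\h^*$ with $(\rho|\al_i)=d_i$ for all $i$. We
write $Q_+=\bigoplus_i\Z_{\geq0}\,\al_i$. The height of
$\beta=\sum_i\beta_i\al_i$ is $\sum_i\beta_i$.

\subsection{Verma modules}
Let $V_\lambda$ be the Verma module with highest weight vector
$|\lambda\rangle$, and let $V[\beta]$ be its subspace of weight
$\lambda-\beta$. Thus $V_\lambda=\bigoplus_{\beta\in Q_+}V[\beta]$, and
$V[\beta]=0$ for $\beta\notin Q_+$. For this grading $e_i$ has degree $-\al_i$
and $f_i$ has degree $\al_i$. Finite sums of homogeneous operators act on the
completion $\prod_\beta V[\beta]$. We denote the components of a vector $u$ of
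the completion by $u_\beta$.

\subsection{Whittaker vectors}
Fix complex numbers $\mu_i$, $i\in I$.

\begin{defn}
A Whittaker vector is an element $w$ of the completion of $V_\lambda$ with
$w_0=|\lambda\rangle$ and $e_iw=\mu_iw$ for all $i\in I$.
\end{defn}

The module is assumed irreducible throughout \cite{DKT}. We need this only for
uniqueness, which is standard.

\begin{lemma}\label{unique}
Let $V_\lambda$ be irreducible. For $\beta\neq0$, no nonzero vector of
$V[\beta]$ is killed by all the $e_i$. Consequently there is at most one
Whittaker vector.
\end{lemma}

\begin{proof}
Such a vector would generate a nonzero submodule not containing
$|\lambda\rangle$. The difference $u$ of two Whittaker vectors satisfies
$u_0=0$ and $e_iu_\beta=\mu_iu_{\beta-\al_i}$. Hence $u_\beta=0$ for all
$\beta$, by induction on the height.
\end{proof}

\section{Whittaker vectors for finite dimensional and affine Lie algebras}

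\subsection{Path models}
Let $\mathcal P_\beta$ be the set of paths $\bp=(p_0,\dots,p_N)$ from $p_0=0$
to $p_N=\beta$ whose steps $p_k-p_{k-1}=\al_{i_k}$ are simple roots. Put
\begin{equation}\label{v}
v(\beta)=(\lambda+\rho|\beta)-\tfrac12(\beta|\beta).
\end{equation}
Following \cite{DKT}, define
\begin{equation}\label{Z}
|Z_\beta\rangle=\sum_{\bp\in\mathcal P_\beta}
\frac{f_{i_N}\cdots f_{i_1}|\lambda\rangle}{v(p_1)\cdots v(p_N)},
\qquad \bmu^\beta=\prod_{i\in I}(d_i\mu_i)^{\beta_i}.
\end{equation}
In particular $|Z_0\rangle=|\lambda\rangle$, and $|Z_\beta\rangle=0$ for
$\beta\notin Q_+$. The sums \eqref{Z} are defined exactly when
\begin{equation}\label{nz}
v(\beta)\neq0\qquad\text{for all }\beta\in Q_+\setminus\{0\},
\end{equation}
a condition which is implicit in \cite{DKT}. In the affine case it includes
their assumption that the level is not critical, which is the inequality
$v(\delta)\neq0$ for the null root $\delta$.

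\subsection{The intertwining relation and the path formula}
We state the lemma for an arbitrary graded vector space
$V=\bigoplus_{\beta\in Q_+}V[\beta]$ and an arbitrary function $v:Q_+\to\C$, so
that it also applies in Section 4. Define diagonal operators by
\[
D|_{V[\beta]}=v(\beta),\qquad D_i|_{V[\beta]}=v(\beta+\al_i).
\]

\begin{lemma}\label{main}
Suppose that $v$ satisfies \eqref{nz}. Let $e_i$ be an operator of degree
$-\al_i$ and let $F$ be a sum of operators of degrees $\al_j$, $j\in I$, such
that
\begin{equation}\label{comm}
[e_i,F]=\mu_i(D_i-D).
\end{equation}
Then every solution of $Dw=Fw$ in the completion of $V$ satisfies
$e_iw=\mu_iw$.
\end{lemma}

\begin{proof}
Since $e_i$ has degree $-\al_i$, we have $e_iD=D_ie_i$. Together with
\eqref{comm} this gives
\begin{align*}
(e_i-\mu_i)(D-F)&=D_ie_i-Fe_i-\mu_i(D_i-D)-\mu_i(D-F)\\
&=(D_i-F)(e_i-\mu_i).
\end{align*}
So $u=(e_i-\mu_i)w$ satisfies $D_iu=Fu$. If $u\neq0$, choose $\beta$ of least
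height with $u_\beta\neq0$. As $F$ raises the height,
$v(\beta+\al_i)u_\beta=(Fu)_\beta=0$, which contradicts \eqref{nz}.
\end{proof}

\begin{thm}[{\cite[Theorems 3.7 and 4.3]{DKT}}]\label{path}
Suppose that the function \eqref{v} satisfies \eqref{nz}. Then
\begin{equation}\label{formula}
|w\rangle=\sum_{\beta\in Q_+}\bmu^\beta\,|Z_\beta\rangle
\end{equation}
is a Whittaker vector. If $V_\lambda$ is irreducible, it is the only one.
\end{thm}

\begin{proof}
Let $F=\sum_jd_j\mu_jf_j$. Sorting the paths by their last step gives
\[
v(\beta)|Z_\beta\rangle=\sum_{j\in I}f_j|Z_{\beta-\al_j}\rangle ,
\]
and this also holds for $\beta=0$ because $v(0)=0$. Hence
$D|w\rangle=F|w\rangle$. Next, as $(\rho|\al_i)=\frac12(\al_i|\al_i)$,
\[
v(\beta+\al_i)-v(\beta)=(\lambda-\beta|\al_i),
\]
that is, $D_i-D=d_ih_i$. By \eqref{chev},
$[e_i,F]=\mu_id_ih_i=\mu_i(D_i-D)$. Lemma \ref{main} now gives
$e_i|w\rangle=\mu_i|w\rangle$, and Lemma \ref{unique} gives uniqueness.
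\end{proof}

\subsection{Vanishing denominators}
The proof of the formula is now complete. However, an irreducible Verma module
can violate \eqref{nz}, and we show that the formula remains valid in that case
after cancellation of poles. Identify every $V_\lambda$ with $U(\n_-)$. Then
$|Z_\beta\rangle$ is a rational function of $\lambda$ with values in a fixed
finite dimensional space $V[\beta]$, since for $\gamma\neq0$ the function
$\lambda\mapsto v(\gamma)$ is affine and nonconstant.

\begin{cor}\label{regular}
If $V_{\lambda^0}$ is irreducible, then every $|Z_\beta\rangle$ is regular at
$\lambda=\lambda^0$, and \eqref{formula}, evaluated there, is the unique
Whittaker vector of $V_{\lambda^0}$.
\end{cor}

\begin{proof}
By Theorem \ref{path} with $\mu_i=1/d_i$, the equations
\begin{equation}\label{lower}
d_ie_i|Z_\beta\rangle=|Z_{\beta-\al_i}\rangle\qquad(i\in I)
\end{equation}
hold for $\lambda$ outside countably many hyperplanes, hence as identities of
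rational functions. For $\beta\neq0$ they form a linear system for
$|Z_\beta\rangle$ whose matrix is polynomial in $\lambda$. By Lemma
\ref{unique} this matrix is injective at $\lambda^0$, so one of its maximal
minors is nonzero there. Cramer's rule and induction on the height show that
$|Z_\beta\rangle$ is regular at $\lambda^0$. Thus \eqref{lower} holds at
$\lambda^0$, and multiplying it by $\bmu^\beta/d_i$ gives
$e_i|w\rangle=\mu_i|w\rangle$. Uniqueness is again Lemma \ref{unique}.
\end{proof}

\begin{example}
Take $\g=A_2$ with $d_1=d_2=1$, and put $\lambda_i=(\lambda|\al_i)$ and
$s=\lambda_1+\lambda_2+1$. The three paths to $2\al_1+\al_2$ give
\[
|Z_{2\al_1+\al_2}\rangle=\frac1{2\lambda_1+\lambda_2}
\left(\frac{f_2f_1^2}{2\lambda_1(\lambda_1-1)}
+\frac{f_1f_2f_1}{\lambda_1s}+\frac{f_1^2f_2}{\lambda_2s}\right)|\lambda\rangle .
\]
The module is irreducible at a generic point of the line
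$2\lambda_1+\lambda_2=0$. Accordingly, the Serre relation
$2f_1f_2f_1=f_1^2f_2+f_2f_1^2$ removes the pole on this line:
\[
|Z_{2\al_1+\al_2}\rangle=\frac1{2\lambda_1s}
\left(\frac{f_2f_1^2}{\lambda_1-1}+\frac{f_1^2f_2}{\lambda_2}\right)|\lambda\rangle .
\]
\end{example}

\section{Whittaker vectors for $U_q(A_r)$}

\subsection{Definitions}
Let $I=\{1,\dots,r\}$ and let $C_{i,j}=(\al_i|\al_j)$ be the Cartan matrix of
$A_r$. Let $\omega_i$ be the fundamental weights, with
$\omega_0=\omega_{r+1}=0$. Fix $q\in\C^*$, not a root of unity, and a value of
$\log q$. Write $[x]=(q^x-q^{-x})/(q-q^{-1})$. The generators of $U_q(A_r)$
satisfy
\[
[E_i,F_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{q-q^{-1}},\quad
K_iE_j=q^{C_{i,j}}E_jK_i,\quad K_iF_j=q^{-C_{i,j}}F_jK_i ,
\]
and $K_i$ acts on the subspace $V[\beta]$ of the Verma module by
$q^{(\lambda-\beta|\al_i)}$. As in \cite{DKT}, set
\[
\oE_i=K_i^{1-i}E_i,\qquad \oF_i=F_iK_i^{i-1}.
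\]
A Whittaker vector is now defined by $w_0=|\lambda\rangle$ and
$\oE_iw=\mu_iw$. Twisting the generators by Cartan elements in this way is due
to Sevostyanov \cite{Sev} and Etingof \cite{Etingof}. Moving the $K$'s past
$E_i$ and $F_j$, we get
\begin{equation}\label{qcomm}
\oE_i\oF_j-q^{(i-j)C_{i,j}}\,\oF_j\oE_i
=\delta_{i,j}\,[(\lambda-\beta|\al_i)]\qquad\text{on }V[\beta].
\end{equation}

For $0\leq a\leq r$ let
$t_a(\beta)=q^{(\lambda+\rho-\beta|\omega_a-\omega_{a+1})}$. The weights of
\cite{DKT} are built from
\[
v_q(\beta)=\sum_{a=0}^r\frac{t_a(0)^2-t_a(\beta)^2}{(q-q^{-1})^2},\qquad
\tau_i(\beta)=(\lambda+\rho-\beta|\omega_{i+1}-\omega_{i-1}).
\]
For $\beta\in Q_+\setminus\{0\}$ the function $\lambda\mapsto v_q(\beta)$ is a
nontrivial combination of distinct exponentials. So $v_q$ satisfies \eqref{nz}
for generic $\lambda$, which is the case considered in \cite{DKT}.

\subsection{Quantum Whittaker vectors}
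The path weights below depend on the edges of the path. We absorb this
dependence into the lowering operators, after which Lemma \ref{main} applies as
it stands. Let $G_j$ act on $V[\beta]$ as $q^{-\tau_j(\beta)}\oF_j$, and form
$D$ and $D_i$ from the function $v_q$.

\begin{lemma}\label{twist}
We have $[\oE_i,G_j]=\delta_{i,j}(D_i-D)$.
\end{lemma}

\begin{proof}
Since
$\tau_j(\beta)-\tau_j(\beta-\al_i)=\delta_{i,j-1}-\delta_{i,j+1}=(i-j)C_{i,j}$,
the commutator acts on $V[\beta]$ as $q^{-\tau_j(\beta)}$ times the left side
of \eqref{qcomm}. It therefore equals
$\delta_{i,j}\,q^{-\tau_i(\beta)}[(\lambda-\beta|\al_i)]$.

On the other hand, replacing $\beta$ by $\beta+\al_i$ multiplies $t_i$ by
$q^{-1}$, multiplies $t_{i-1}$ by $q$, and fixes the other $t_a$. Also
$t_{i-1}t_i=q^{-\tau_i(\beta)}$ and $t_i/t_{i-1}=q^{1+(\lambda-\beta|\al_i)}$.
Hence
\[
v_q(\beta+\al_i)-v_q(\beta)=\frac{q^{-1}t_i^2-q\,t_{i-1}^2}{q-q^{-1}}
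=q^{-\tau_i(\beta)}\,[(\lambda-\beta|\al_i)].\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 6.12]{DKT}}]\label{qpath}
Suppose that $v_q$ satisfies \eqref{nz}. Then
\[
|w\rangle=\sum_{\beta\in Q_+}\ \sum_{\bp\in\mathcal P_\beta}\
\prod_{k=1}^N\frac{\mu_{i_k}}{q^{\tau_{i_k}(p_k)}\,v_q(p_k)}\
\oF_{i_N}\cdots\oF_{i_1}|\lambda\rangle
\]
is a Whittaker vector of $U_q(A_r)$. If the Verma module is irreducible, it is
the only one.
\end{thm}

\begin{proof}
As $\tau_j(\beta+\al_j)=\tau_j(\beta)$, the term of the path $\bp$ equals
\[
\prod_{k=1}^N\frac{\mu_{i_k}}{v_q(p_k)}\ G_{i_N}\cdots G_{i_1}|\lambda\rangle .
\]
Put $F=\sum_j\mu_jG_j$. Sorting by the last step and using $v_q(0)=0$, we get
$D|w\rangle=F|w\rangle$. Lemma \ref{twist} gives \eqref{comm} with $\oE_i$ in
place of $e_i$, so $\oE_i|w\rangle=\mu_i|w\rangle$ by Lemma \ref{main}. The
proof of Lemma \ref{unique} applies to the $\oE_i$, which have the same kernels
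as the $E_i$.
\end{proof}

\section{Summary and discussion}

All three path formulas of \cite{DKT} follow from the relation \eqref{key}. The
operator $D-F$ has a kernel because $v$ vanishes at the origin. Passing
$e_i-\mu_i$ through it shifts $v$ by $\al_i$, which moves that zero out of the
cone $Q_+$, and the shifted operator has no kernel. Paths are used only to
write down a solution of $Dw=Fw$.

The only property of the algebra needed for existence is that the commutator of
raising and lowering operators is $\delta_{i,j}$ times the $i$-th difference of
a single function on $Q_+$. For Lie algebras this is the Chevalley relation,
and for $U_q(A_r)$ it is Lemma \ref{twist}. We make no claim about other
quantum algebras or about the critical level, where the theorems of \cite{DKT}
reproved here do not apply either.

\end{document}
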